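\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of the tight Szemer\'edi--Trotter theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Refining work of Lewko and of Miao and Xie, Yu proved that $n$ points and $m$ lines in a plane over a field of characteristic $\fp>0$ have
\[O\left(\fp^{k-1}n+m+m^{2/3}n^{2/3}+\frac{mn}{\fp^k}\right)\]
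incidences for every positive integer $k$.
We give a short, self-contained proof, which also covers characteristic zero.
It needs no form of B\'ezout's theorem, no decomposition of a surface into components and no Hasse derivatives.
Instead, a one-variable Wronskian shows that Lewko's interpolating polynomial can be replaced with one of its first partial derivatives, as in the proof of the joints theorem.
\end{abstract}

\maketitle

\section{Introduction}
Given a finite set $\cP$ of points and a finite set $\cL$ of lines in the plane over a field $\FF$, write $I(\cP,\cL)$ for the number of pairs $(p,\ell)\in\cP\times\cL$ such that $p$ lies on $\ell$.
Szemer\'edi and Trotter \cite{ST83} proved that over the reals this number is $O(\abs{\cP}+\abs{\cL}+\abs{\cP}^{2/3}\abs{\cL}^{2/3})$.
Finite subfields are an obstruction to the same estimate in positive characteristic, since the $q^2$ points and $q^2$ non-vertical lines of $\FF_q^2$ have $q^3$ incidences.

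Let $\fp$ denote the characteristic of $\FF$.
In characteristic zero we put $\fp=\infty$, with $\fp^0=1$ and $1/\fp=0$, and the integer $k$ below is always $1$.
The notation $\lesssim$ hides an absolute constant.

Lewko \cite{Lew26} and, independently, Miao and Xie \cite{MX26} showed that the Szemer\'edi--Trotter estimate becomes true over every field once a term $\abs{\cP}\abs{\cL}/\fp$ is added.
Yu \cite{Yu26} then obtained the following refinement, along with constructions showing that it is tight when $\FF$ is algebraically closed.

\begin{theorem}[{\cite[Theorem 1.2]{Yu26}}]\label{thm:main}
If $\abs{\cP}\leq\abs{\cL}$ and the positive integer $k$ satisfies $\fp^{2(k-1)}\leq\abs{\cL}<\fp^{2k}$, then
\[I(\cP,\cL)\lesssim \fp^{k-1}\abs{\cP}+\abs{\cL}+\abs{\cP}^{2/3}\abs{\cL}^{2/3}+\frac{\abs{\cP}\abs{\cL}}{\fp^k}.\]
\end{theorem}

This note gives a simpler proof of Theorem~\ref{thm:main}.
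Like Lewko and Yu, we go through an inequality with a free parameter.

\begin{theorem}\label{thm:param}
For all finite $\cP$ and $\cL$, every positive integer $k$ and every real number $1\leq d<\fp^k$,
\[I(\cP,\cL)\leq \fp^{k-1}\abs{\cP}+\abs{\cL}+d^2+\frac{4\abs{\cP}\abs{\cL}}{d}.\]
\end{theorem}

The case $k=1$ recovers the theorem of Lewko and Miao--Xie, and with it the Szemer\'edi--Trotter theorem over the real and complex numbers.

\subsection{Comparison with earlier proofs}
The proofs in \cite{Lew26,MX26,Yu26} lift each line to $\FF^3$, using its slope as the third coordinate, and find a polynomial $f$ that vanishes on the lifted lines.
They then make $f$ square-free, separate its irreducible factors according to whether a certain derivative kills them, and intersect the remaining part with its derivative.
This takes a B\'ezout-type theorem, which Lewko proves by a dimension count and Miao and Xie prove with a Sylvester determinant.
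The discarded factors give rise to exceptional points or lines, which need an incidence bound of their own.
To reach $k\geq 2$, Yu works over $\FF(s)$ and sorts the factors further using Hasse derivatives and Lucas's theorem.

We keep the opening of Lewko's argument, namely the interpolation and the passage from incidences to multiplicity.
All of the later steps are replaced with one observation.
If a line contains many points, each lying on many lines, then the whole gradient of $f$ vanishes along the lift of that line.
The proof is a count of the roots of a single polynomial in one variable.
It follows that if $f$ has minimal degree, then some line or some point has few incidences, and we may delete it and repeat.
No exceptional points or lines arise, and all values of $k$ are handled at once.

Two of our tools are borrowed from other problems.
Deleting poor objects and differentiating a polynomial of minimal degree is the scheme of the proofs of the joints theorem by Kaplan, Sharir and Shustin \cite{KSS10} and Quilodr\'an \cite{Qui10}, which followed Guth and Katz \cite{GK10}; see \cite{CI14} for arbitrary fields.
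The root count is the classical Wronskian argument behind the Mason--Stothers theorem (see \cite{Sny00}).
What appears to be new is the observation about the gradient, which makes these tools applicable to incidences in the plane.

\subsection{Structure of the paper}
Section~\ref{sec:lift} sets up the lifting and reproves the two lemmas we take from Lewko.
Section~\ref{sec:proof} contains the new argument and the proofs of both theorems.
Section~\ref{sec:conclude} comments on the role of the characteristic and on the constants.
No proof relies on a cited result.

\section{The lifted lines}\label{sec:lift}
Enlarging the field does not change $I(\cP,\cL)$, so we take $\FF$ to be algebraically closed.
As $\FF$ is then infinite, we can choose coordinates in which no line of $\cL$ is vertical.
In particular, distinct lines through a point have distinct slopes, and distinct points on a line have distinct $x$-coordinates.

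The \emph{lift} of the line $\ell\colon y=ax+b$ is $\{(x,ax+b,a):x\in\FF\}\subseteq\FF^3$.
For $f\in\FF[x,y,s]$, we denote the restriction of $f$ to this lift by
\[f|_\ell=f(x,ax+b,a)\in\FF[x].\]
We write $\deg_{x,y}f$ for the total degree in $x,y$, and $f_x,f_y,f_s$ for the formal partial derivatives.
The following fact will be used twice.
\begin{equation}\label{eq:power}
\parbox{0.85\textwidth}{\emph{If all first partial derivatives of a polynomial over $\FF$ are zero, then either it is constant, or $\fp<\infty$ and it is the $\fp$-th power of a polynomial.}}
\end{equation}
Indeed, every exponent occurring in such a polynomial is zero in $\FF$, and when $\fp<\infty$ every coefficient has a $\fp$-th root.

Both lemmas of this section are from \cite{Lew26}.

\begin{lemma}[Parameter counting]\label{lemma:count}
Let $d\geq1$ be real and let $e\geq 0$ be an integer with $d(e+1)\geq 2\abs{\cL}$.
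Then some nonzero $f\in\FF[x,y,s]$ satisfies
\begin{equation}\label{eq:f}
\deg_{x,y}f\leq d,\qquad \deg_sf\leq e,\qquad f|_\ell=0\ \text{ for all }\ell\in\cL.
\end{equation}
\end{lemma}
\begin{proof}
Put $D=\lfloor d\rfloor$.
The degree bounds leave $\frac12(D+1)(D+2)(e+1)>(D+1)\abs{\cL}$ free coefficients, and each condition $f|_\ell=0$ amounts to $D+1$ homogeneous linear equations in them.
\end{proof}

\begin{lemma}[Incidence to multiplicity]\label{lemma:mult}
Suppose that $f$ satisfies \eqref{eq:f} and that $(x_0,y_0)$ lies on at least $r$ lines of $\cL$, where $r>e$.
Then $t^{r-e}$ divides $f(x_0+t,y_0+st,s)$ in $\FF[s,t]$.
\end{lemma}
\begin{proof}
Write $f(x_0+t,y_0+st,s)=\sum_i c_i(s)t^i$.
Each factor of $s$ that comes from the second argument is accompanied by a factor of $t$, so $\deg c_i\leq e+i$.
Each $c_i$ vanishes at the slopes of the $r$ lines through $(x_0,y_0)$.
Hence $c_i=0$ whenever $e+i<r$.
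\end{proof}

\section{The proof}\label{sec:proof}
We first check that it is enough to prove Theorem~\ref{thm:param}.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:param}]
We may assume that $\cP$ and $\cL$ are nonempty.
Take $d=\abs{\cP}^{1/3}\abs{\cL}^{1/3}$ if this is less than $\fp^k$, and otherwise let $d$ tend to $\fp^k$ from below.
In both cases we obtain
\[I(\cP,\cL)\leq \fp^{k-1}\abs{\cP}+\abs{\cL}+5\abs{\cP}^{2/3}\abs{\cL}^{2/3}+\frac{4\abs{\cP}\abs{\cL}}{\fp^k}.\qedhere\]
\end{proof}

From now on, fix a positive integer $k$ and a real number $1\leq d<\fp^k$.

\subsection{A lemma in one variable}
We write $\ord_c$ for the order of vanishing at $c\in\FF$.

\begin{lemma}[Wronskian bound]\label{lemma:wronskian}
Let $A,B\in\FF[x]$ have degree at most $d$, let $x_1,\ldots,x_w\in\FF$ be distinct with $w\geq2$, and let $u$ be an integer with $w(u-\fp^{k-1})>2d$.
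If $(x-x_i)^u$ divides $A-x_iB$ for every $i$, then $A=B=0$.
\end{lemma}
\begin{proof}
Suppose that $A$ and $B$ are not both zero, and let $H=\gcd(A,B)$.
If $A/H$ and $B/H$ are both constant, then $A-x_iB$ is a nonzero scalar multiple of $H$ for all but at most one $i$.
This gives $d\geq\deg H\geq(w-1)u\geq wu/2>d$, a contradiction.

Otherwise, write
\[A=HA_0^q,\qquad B=HB_0^q,\]
where $q$ is a power of $\fp$ chosen as large as possible ($q=1$ if $\fp=\infty$).
The polynomials $A_0,B_0$ are coprime and not both constant.
Thus $q\leq d<\fp^k$, and so $q\leq\fp^{k-1}$.
The Wronskian
\[W=A_0'B_0-A_0B_0'\]
is nonzero.
Indeed, $W=0$ would give $A_0\mid A_0'$ and $B_0\mid B_0'$ by coprimality, hence $A_0'=B_0'=0$, and this is ruled out by \eqref{eq:power} and the choice of $q$.

Let $C_i=A_0-x_i^{1/q}B_0$.
Then $A-x_iB=HC_i^q$ and $W=C_i'B_0-C_iB_0'$.
The second identity shows that $\ord_{x_i}W\geq\ord_{x_i}C_i-1$, and therefore
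\[\ord_{x_i}(HW^q)\geq\ord_{x_i}(HC_i^q)-q\geq u-\fp^{k-1}\]
for every $i$.
So the nonzero polynomial $HW^q$ has more than $2d$ roots, counted with multiplicity.
This is impossible, as $\deg(HW^q)\leq\deg H+q\deg A_0+q\deg B_0\leq 2d$.
\end{proof}

\subsection{Finding a poor point or a poor line}
The main step is to differentiate the conclusion of Lemma~\ref{lemma:mult} with respect to the slope.
This produces exactly the hypothesis of Lemma~\ref{lemma:wronskian}.

\begin{proposition}\label{prop:poor}
Suppose that $\cL$ is nonempty, and let $e\geq0$, $w\geq2$ and $r$ be integers with
\begin{equation}\label{eq:params}
d(e+1)\geq2\abs{\cL}\qquad\text{and}\qquad w(r-e-\fp^{k-1})>2d.
\end{equation}
Then some point of $\cP$ lies on fewer than $r$ lines of $\cL$, or some line of $\cL$ contains fewer than $w$ points of $\cP$.
\end{proposition}
\begin{proof}
Suppose not.
By Lemma~\ref{lemma:count}, we can choose a nonzero $f$ of least total degree satisfying \eqref{eq:f}.
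Fix a line $\ell\colon y=ax+b$ in $\cL$, and set
\[B=f_y|_\ell,\qquad A=xB+f_s|_\ell.\]
Both have degree at most $d$.

Let $(x_0,y_0)$ be any point of $\cP$ on $\ell$.
By Lemma~\ref{lemma:mult}, $t^{r-e}$ divides $f(x_0+t,y_0+st,s)$.
It therefore also divides the derivative of this polynomial with respect to $s$, which is
\[t\,f_y(x_0+t,y_0+st,s)+f_s(x_0+t,y_0+st,s).\]
Substituting $s=a$ and $t=x-x_0$, we find that
\[(x-x_0)^{r-e}\quad\text{divides}\quad (x-x_0)f_y|_\ell+f_s|_\ell=A-x_0B.\]
This holds for at least $w$ distinct values of $x_0$, so Lemma~\ref{lemma:wronskian} with $u=r-e$ gives $A=B=0$.
In other words, $f_y|_\ell=f_s|_\ell=0$.
Differentiating the identity $f|_\ell=0$ gives $f_x|_\ell+af_y|_\ell=0$, so $f_x|_\ell=0$ as well.

Since $\ell$ was arbitrary, each of $f_x,f_y,f_s$ satisfies \eqref{eq:f}.
By the minimality of $f$, all three are zero.
Also $f$ is not constant, because it is nonzero and $\cL$ is nonempty.
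By \eqref{eq:power}, we have $\fp<\infty$ and $f=h^{\fp}$ for some polynomial $h$.
But then $h$ is a nonzero solution of \eqref{eq:f} of smaller degree than $f$, a contradiction.
\end{proof}

\begin{remark}
The computation has a geometric meaning.
The lifts of all non-vertical lines through $(x_0,y_0)$ form the quadric $y-y_0=s(x-x_0)$.
At a smooth point of the surface $f=0$ on the lift of $\ell$, the equation $A/B=x_0$ says that the surface is tangent to this quadric.
So the rational function $A/B$ records how the tangent plane turns as we move along the lifted line.
If we ignore common zeros of $A$ and $B$, each rich point of $\ell$ is a point of high ramification for this function, and Lemma~\ref{lemma:wronskian} is the Riemann--Hurwitz bound on the total ramification.
\end{remark}

\subsection{Finishing the proof}
\begin{proof}[Proof of Theorem~\ref{thm:param}]
We may assume that $\cL$ is nonempty. Set
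\[e=\left\lfloor\frac{2\abs{\cL}}{d}\right\rfloor,\qquad r=2e+1+\fp^{k-1},\qquad w=\left\lfloor\frac{d^2}{\abs{\cL}}\right\rfloor+2.\]
Then $d(e+1)>2\abs{\cL}$ and
\[w(r-e-\fp^{k-1})=w(e+1)>\frac{d^2}{\abs{\cL}}\cdot\frac{2\abs{\cL}}{d}=2d.\]
Thus \eqref{eq:params} holds, and it continues to hold with the same $e,r,w$ when points and lines are removed.
As long as a line remains, Proposition~\ref{prop:poor} lets us delete either a point on at most $r-1$ remaining lines or a line through at most $w-1$ remaining points.
Every incidence is destroyed by one of these deletions, so
\[I(\cP,\cL)\leq(r-1)\abs{\cP}+(w-1)\abs{\cL}\leq\fp^{k-1}\abs{\cP}+\frac{4\abs{\cP}\abs{\cL}}{d}+\abs{\cL}+d^2.\qedhere\]
\end{proof}

\section{Concluding remarks}\label{sec:conclude}
\subsection{Where the characteristic enters}
Both terms of Theorem~\ref{thm:main} that involve $\fp$ come from the inequality $q\leq\fp^{k-1}$ in Lemma~\ref{lemma:wronskian}.
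Here $q$ is the inseparable degree of $A/B$.
The value $q=\fp$ does occur for the plane over $\FF_\fp$.
The polynomial $f=y^\fp-sx^\fp-y+sx$, an example from \cite{Yu26}, vanishes on the lifts of all non-vertical lines defined over $\FF_\fp$.
On each of them $A=-x^\fp$ and $B=-1$, so $A-x_0B=-(x-x_0)^\fp$ for every $x_0\in\FF_\fp$.

\subsection{Constants}
The simplification costs a constant factor.
Yu's version of Theorem~\ref{thm:param}, which is Lewko's when $k=1$, reads
\[I(\cP,\cL)\leq(1+\fp+\cdots+\fp^{k-1})\abs{\cP}+\abs{\cL}+d(d-1)+\frac{2\abs{\cP}\abs{\cL}}{d}.\]
Our coefficient of $\abs{\cP}$ is slightly smaller for $k\geq2$, but our last term is twice as large.
After optimizing $d$, the constant in front of $\abs{\cP}^{2/3}\abs{\cL}^{2/3}$ is $3\cdot2^{2/3}$ for our argument and $3$ for theirs.

\end{document}
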